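\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, hyperref}
\usepackage[noabbrev, capitalize]{cleveref}
\setenumerate{label = \textup{(\roman*)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\supp}{\mathrm{supp}}
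\newcommand{\Newton}{\mathrm{Newton}}
\DeclareMathOperator{\rank}{rank}

\title{Newton polytopes of Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen-Dang and Wang recently proved that the support of a Grothendieck polynomial is the set of lattice points of a generalized polymatroid. We determine this polymatroid for every permutation, and we give a deterministic polynomial-time algorithm that decides whether a given monomial occurs. We also show that every nonzero Littlewood--Richardson coefficient is, up to sign, the coefficient of a Grothendieck polynomial at a vertex of its Newton polytope. Thus these polytopes encode Horn's problem.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS} defined the Grothendieck polynomials as representatives for the structure sheaves of Schubert varieties in $K$-theory. Let $s_i$ exchange the variables $x_i$ and $x_{i+1}$, and put
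\[
\partial_i f\coloneqq\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if\coloneqq\partial_i\bigl((1-x_{i+1})f\bigr).
\]

\begin{definition}
The \emph{Grothendieck polynomials} $\G_w$, for $w\in S_n$, are determined by
\[
\G_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad \G_{ws_i}=\pi_i\G_w\quad\text{if } w(i)>w(i+1),
\]
where $w_0$ is the longest permutation. The component of $\G_w$ of lowest degree is the \emph{Schubert polynomial} $\Sch_w$.
\end{definition}

A basic question about such a family, studied systematically by Monical, Tokcan, and Yong \cite{MTY}, is which monomials occur. For Schubert polynomials, Fink, M\'esz\'aros, and St.\ Dizier \cite{FMS} found the \emph{support} (the set of exponent vectors) and the \emph{Newton polytope} (its convex hull). Adve, Robichaux, and Yong \cite{ARY} then showed that membership in the support can be tested in polynomial time. For dual Schubert polynomials, An, Tung, and Zhang \cite{ATZ} read off the support from the inversion set
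\[
\Inv(w)\coloneqq\{(i,a): i<a,\ w(i)>w(a)\}.
\]
We answer both the descriptive and the algorithmic question for Grothendieck polynomials, again starting from $\Inv(w)$.

Let $\N_w$ be the space of complex $n\times n$ matrices whose entries vanish outside $\Inv(w)$. For $S\subseteq[n]$, let $\B_S$ be the space of $S\times[n]$ matrices $g$ with $g_{si}=0$ whenever $s>i$. Define
\[
\theta_w(S)\coloneqq\dim\overline{\{gC: g\in\B_S,\ C\in\N_w\}},\qquad
\sigma_w(S)\coloneqq\max_{g\in\B_S}\ \dim\,\{gC: C\in\N_w\}.
\]
We write $\ell(w)=|\Inv(w)|$ and $\alpha(S)=\sum_{i\in S}\alpha_i$.

\begin{theorem}\label{thm:support}
For every $w\in S_n$,
\[
\supp(\G_w)=\bigl\{\alpha\in\ZZ^n:\ \ell(w)-\sigma_w([n]\setminus S)\le\alpha(S)\le\theta_w(S)\text{ for all }S\subseteq[n]\bigr\}.
\]
\end{theorem}

The number $\theta_w(S)$ is the generic rank of a Jacobian matrix, so a random substitution finds it with high probability. No efficient deterministic method is known for generic ranks in general. Our main result provides one in this case.

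\begin{theorem}\label{thm:P}
Given $w\in S_n$ in one-line notation and $\alpha\in\ZZ_{\ge0}^n$, one can decide in deterministic polynomial time whether $x^\alpha$ occurs in $\G_w$. One can also compute $\theta_w(S)$, and maximize a rational linear function over $\Newton(\G_w)$, in deterministic polynomial time.
\end{theorem}

Monical, Tokcan, and Yong conjectured that $\supp(\G_w)$ contains every lattice point of $\Newton(\G_w)$. Stronger conjectures were made in \cite{HMMS,MSS}. Supports were described for Grassmannian permutations by Escobar and Yong \cite{EY}, for vexillary permutations by Hafner, M\'esz\'aros, Setiabrata, and St.\ Dizier \cite{HMSS}, and for fireworks permutations by Chou and Setiabrata \cite{CS}. For arbitrary $w$, Pechenik, Speyer, and Weigandt \cite{PSW} gave a formula for the total degree, which is $\theta_w([n])$. In 2026, Nguyen-Dang and Wang \cite{NW} proved that $\supp(\G_w)$ is always the set of lattice points of a generalized polymatroid, and Cid-Ruiz \cite{CR} treated double Grothendieck polynomials. We use the theorem of \cite{NW}, and the lower bounds in \cref{thm:support} come from \cite{FMS}. Our contribution is to identify the upper bounds and to compute them.

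The polytopes in \cite{FMS} and \cite{ATZ} are Minkowski sums of elementary matroid polytopes, and their inequalities come from matchings in bipartite graphs. Our last theorem shows that Grothendieck polytopes carry much more delicate information.

\begin{theorem}\label{thm:LR}
Given partitions $\lambda,\mu,\nu$ with $|\lambda|+|\mu|=|\nu|$, one can construct, in time polynomial in $|\nu|$, a permutation $w$ and integers $k,M$ such that
\[
\G_w(x_1,\dots,x_k,0,\dots,0)=\pm\, c_{\lambda\mu}^{\nu}\,(x_1\cdots x_k)^M+(\text{terms of lower degree}),
\]
where $c_{\lambda\mu}^\nu$ is the Littlewood--Richardson coefficient. If $c_{\lambda\mu}^\nu\ne0$, then $(M^k,0,\dots,0)$ is a vertex of $\Newton(\G_w)$.
\end{theorem}

Any description of the supports of all Grothendieck polynomials therefore decides when $c_{\lambda\mu}^\nu\neq0$, which is the integral form of Horn's problem. That problem is solvable in polynomial time by the Knutson--Tao saturation theorem \cite{KT,DM,MNS}. For partitions written in unary, this fact is a special case of \cref{thm:P}.

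\Cref{sec:prelim} collects the results that we quote. \Cref{sec:support} proves \cref{thm:support} by intersection theory, and \cref{sec:algorithm} gives the algorithm. \Cref{sec:vertices} describes the vertices and proves \cref{thm:LR}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. We put $\delta=(n-1,\dots,1,0)$, and we write $\deg_Sf$ for the largest value of $\alpha(S)$ on $\supp(f)$.

\subsection{Pipe dreams}
A \emph{pipe dream} for $w\in S_n$ is a sequence $P=(P_1,\dots,P_n)$ of strictly decreasing words, with $P_i$ in the alphabet $\{i,\dots,n-1\}$, whose concatenation has Demazure product $w$.

\begin{proposition}(\cite{FK,KM})\label{prop:pipes}
Summing over the pipe dreams for $w$, we have
\[
\G_w=\sum_P(-1)^{|P_1|+\dots+|P_n|-\ell(w)}\,x_1^{|P_1|}\cdots x_n^{|P_n|}.
\]
\end{proposition}

There is no cancellation in this sum. Every monomial of $\G_w$ divides $x^\delta$. It is also divisible by a monomial of $\Sch_w$, because a word with Demazure product $w$ contains a reduced word for $w$.

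\subsection{Generalized polymatroids}
A \emph{generalized polymatroid} $P\subset\mathbb{R}^n$ is the image of a generalized permutahedron in $\mathbb{R}^{n+1}$ under deletion of one coordinate. If $p(S)$ and $b(S)$ are the minimum and maximum of $\alpha(S)$ on $P$, then $b$ and $-p$ are submodular, and
\begin{equation}\label{eq:gpoly}
P=\{\alpha: p(S)\le\alpha(S)\le b(S)\text{ for all }S\subseteq[n]\}.
\end{equation}
Linear functions on $P$ are maximized by the greedy algorithm. See \cite{FT} for these facts.

\begin{theorem}(\cite{NW})\label{thm:NW}
The polytope $\Newton(\G_w)$ is a generalized polymatroid, and $\supp(\G_w)$ is its set of lattice points.
\end{theorem}

Let $I_a=\{i:(i,a)\in\Inv(w)\}$; these sets are the columns of the Rothe diagram of $w$. For generic $g\in\B_S$, the columns $g_i$ with $i\in I_a$ have rank equal to the largest size of a matching between $S$ and $I_a$ that uses only pairs $s\le i$. This is the rank of $S$ in the Schubert matroid of $I_a$, and $\sigma_w(S)$ is the sum of these ranks over $a$. Hence $\sigma_w$ is submodular and computable in polynomial time. Since $\Newton(\Sch_w)$ is the Minkowski sum of the corresponding matroid polytopes \cite{FMS}, we obtain the following.

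\begin{proposition}(\cite{FMS})\label{prop:FMS}
For all $S\subseteq[n]$, we have $\deg_S\Sch_w=\sigma_w(S)$.
\end{proposition}

\subsection{Bott--Samelson towers}\label{sec:BS}
Let $E_1\subset\dots\subset E_n$ be a complete flag of vector bundles on a smooth projective variety $Q$. The \emph{Bott--Samelson tower} of a word $(i_1,\dots,i_h)$ parametrizes a point $q\in Q$ together with complete flags $V^0,\dots,V^h$ in $E_n|_q$. Here $V^0=E_\bullet|_q$, and $V^r$ agrees with $V^{r-1}$ except possibly in dimension $i_r$.

This is a tower of $\PP^1$-bundles. Put $\xi^r_j=c_1(V^r_j/V^r_{j-1})$. For every polynomial $f$, pushforward along the $r$th bundle acts by
\begin{equation}\label{eq:push}
f(\xi^r)\longmapsto-(\partial_{i_r}f)(\xi^{r-1}).
\end{equation}

Suppose that the word is reduced. Over each $q$, the sequences with $V^r\ne V^{r-1}$ for all $r$ form a dense orbit of the stabilizer of $E_\bullet|_q$. Such a sequence is determined by its last flag. See \cite{Demazure}.

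\section{Supports of Grothendieck polynomials}\label{sec:support}

In this section we show that $\deg_S\G_w=\theta_w(S)$. The idea is to reverse $\G_w$. Up to a unit, the result is the pushforward of a positive class from a variety that parametrizes the products $gC$. Bott--Samelson towers and Chern classes of globally generated bundles are also the tools of \cite{NW,CR}.

\subsection{The reversed polynomial}
Define
\[
\F_w(t)\coloneqq t^\delta\,\G_w(1-t_1^{-1},\dots,1-t_n^{-1}).
\]
This is a polynomial whose monomials divide $t^\delta$. The substitution $x_i\mapsto1-x_i$ preserves $\deg_S$, so
\begin{equation}\label{eq:reverse}
\deg_S\G_w=\max\{\delta(S)-\gamma(S):\gamma\in\supp(\F_w)\}.
\end{equation}
Put $c_a=|I_a|$. With the divided differences now acting on the variables $t$, let
\[
T_a\coloneqq(t_{c_a+1}\cdots t_{a-1})\,\partial_{a-1}\cdots\partial_{c_a+1}.
\]

\begin{lemma}\label{lem:operators}
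We have $\F_w=T_2T_3\cdots T_n\prod_{i=1}^n(t_i-1)^{n-i}$.
\end{lemma}

\begin{proof}
Under $x_j=1-t_j^{-1}$, the operator $\pi_i$ becomes $f\mapsto\partial_i(t_if)$. The monomial $t_it^{-\delta}$ is symmetric in $t_i$ and $t_{i+1}$. Hence $\F_{vs_i}=t_i\partial_i\F_v$ whenever $v(i)>v(i+1)$.

Let $w^{(a)}$ be obtained from $w$ by sorting its first $a$ entries into decreasing order, so that $w^{(n)}=w_0$ and $w^{(1)}=w$. In $w^{(a)}$, the value $w(a)$ is in position $c_a+1$. Moving it to position $a$, past smaller values only, produces $w^{(a-1)}$. Since $t_i$ commutes with $\partial_j$ for $j>i$, we get
\[
\F_{w^{(a-1)}}=(t_{a-1}\partial_{a-1})\cdots(t_{c_a+1}\partial_{c_a+1})\F_{w^{(a)}}=T_a\F_{w^{(a)}}.
\]
Finally, $\F_{w_0}=\prod_i(t_i-1)^{n-i}$.
\end{proof}

\subsection{An incidence variety}
Let $Q=\prod_{i=1}^n\PP^{n-i}$, where the $i$th factor has coordinates $[y_{ii}:y_{i,i+1}:\dots:y_{in}]$. Let $L_i$ be the pullback of $\mathcal O(1)$ from that factor, and put $t_i=c_1(L_i)$. The Chow ring is
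\[
A^*(Q)=\ZZ[t_1,\dots,t_n]/(t_i^{\delta_i+1}:i\in[n]).
\]
Put $E_a=L_1\oplus\dots\oplus L_a$. Then $y_a=(y_{1a},\dots,y_{a-1,a})$ is a section of $E_{a-1}$.

Concatenate the blocks $(a-1,a-2,\dots,c_a+1)$ for $a=2,\dots,n$. The resulting word is reduced, since it leads from $w$ to $w_0$ and increases the length at each step. Let $\eta\colon Y\to Q$ be its Bott--Samelson tower. Write $V^{[a]}$ for the flag reached after block $a$, with $V^{[1]}=E_\bullet$. We have $V^{[a]}_d=E_d$ for $d\ge a$, so
\[
U_a\coloneqq V^{[a-1]}_{c_a}
\]
is a subbundle of $E_{a-1}$.

\begin{definition}
Let $Z\subseteq Y$ be the locus where $y_a\in U_a$ for $a=2,\dots,n$. Let $Z^\circ\subseteq Z$ be the open subset on which consecutive flags of the tower are distinct.
\end{definition}

\begin{lemma}\label{lem:Z}
The variety $Z$ is smooth and irreducible, $Z^\circ$ is dense in it, and
\[
[Z]=\prod_{a=2}^n c_{\mathrm{top}}(E_{a-1}/U_a)\cap[Y].
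\]
The image of $Z$ in $\prod_{i\in S}\PP^{n-i}$ has dimension $\theta_w(S)$.
\end{lemma}

\begin{proof}
Pull back along the torus bundle $\widetilde Q=\prod_i(\CC^{n-i+1}\setminus0)\to Q$. Then $Y$ becomes $\widetilde Q\times Y_0$, where $Y_0$ is the tower of the standard flag in $\CC^n$. Over each point of $Y_0$, the conditions $y_a\in U_a$ are independent linear equations. So the pullback of $Z$ is an open subset of the vector bundle $\CC^n\oplus\bigoplus_aU_a$ on $Y_0$, and the defining section vanishes transversally. This proves the first sentence.

The dense Borel orbit in $Y_0$ contains the sequence of coordinate flags in which every step transposes two basis vectors. In this sequence, $V^{[a-1]}$ lists $e_1,\dots,e_{a-1}$ in decreasing order of $w(i)$. Thus $U_a$ is spanned by the $e_i$ with $i\in I_a$.

On the chart where all $y_{ii}=1$, the image $\eta(Z^\circ)$ therefore consists of the matrices $bC$, with $b$ invertible upper triangular and $C\in\N_w$. The rows of $b$ indexed by $S$ range over a dense subset of $\B_S$. This proves the second sentence.
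\end{proof}

Write $V=V^{[n]}$ for the last flag and $\xi_i=c_1(V_i/V_{i-1})$. The bundle
\[
\E\coloneqq\bigoplus_{d=0}^{n-1}E_n/V_d
\]
has the Chern root $\xi_i$ with multiplicity $i$. Let $s(\E)=\prod_i(1-\xi_i)^{-i}$, and let $s_e(\E)$ be its component of degree $e$.

\begin{lemma}\label{lem:formula}
In $A^*(Q)$, the class $\F_w$ is a unit times $\eta_*(s(\E)\cap[Z])$.
\end{lemma}

\begin{proof}
The class $c_{\mathrm{top}}(E_{a-1}/U_a)$ is the product of the Chern roots of $V^{[a-1]}$ with indices $c_a+1,\dots,a-1$. By \eqref{eq:push} and Lemmas~\ref{lem:operators} and~\ref{lem:Z},
\[
\F_w=\pm\,\eta_*\Bigl(\prod_i(1-\xi_i)^{n-i}\cap[Z]\Bigr).
\]
Both the $\xi_i$ and the $t_i$ are Chern roots of $E_n$. Hence $\prod_i(1-\xi_i)^{n-i}=s(\E)\prod_i(1-t_i)^n$, and the last product is a unit in $A^*(Q)$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $X\subseteq Z$ is an irreducible subvariety of dimension $e$ that meets $Z^\circ$, then $\int_Xs_e(\E)>0$.
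\end{lemma}

\begin{proof}
The integral is the top self-intersection of $\mathcal O(1)$ on the bundle of rank-one quotients of $\E|_X$. This line bundle is generated by $H^0(Q,E_n)^{\oplus n}$. It suffices to show that the resulting morphism to projective space is injective on a dense open set.

A point of the projective bundle consists of a point of $X$, lying over some $q\in Q$, and linear forms $\psi_0,\dots,\psi_{n-1}$ on $E_n|_q$ with $\psi_d(V_d)=0$, taken up to a common scalar. The morphism records their composites with the evaluation map $H^0(Q,E_n)\to E_n|_q$.

Restrict to the dense open set over $Z^\circ$ on which the $\psi_d$ are linearly independent. The common kernel of the composites is the kernel of evaluation, and this determines $q$. Next, $V_d=\bigcap_{j\ge d}\ker\psi_j$, so $V$ is determined. On $Z^\circ$, the last flag determines the others.
\end{proof}

\subsection{The degree formula}

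\begin{proposition}\label{prop:degree}
For all $S\subseteq[n]$, we have $\deg_S\G_w=\theta_w(S)$.
\end{proposition}

\begin{proof}
For $0\le\beta\le\delta$, let $\Lambda_\beta\subseteq Q$ be a general product of linear subspaces of codimensions $\beta_1,\dots,\beta_n$. We claim that
\begin{equation}\label{eq:claim}
t^\beta\F_w\ne0\text{ in }A^*(Q)\quad\Longleftrightarrow\quad\Lambda_\beta\text{ meets }\eta(Z).
\end{equation}
By Kleiman's theorem \cite{Kleiman}, $Z\cap\eta^{-1}(\Lambda_\beta)$ has pure dimension $e=\dim Z-|\beta|$ or is empty, and it represents $t^\beta\cap[Z]$. The same theorem, applied to $Z\setminus Z^\circ$, shows that each of its components meets $Z^\circ$. If it is empty, then $t^\beta\F_w=0$ by Lemma~\ref{lem:formula}. Otherwise the zero-dimensional part of $t^\beta\eta_*(s(\E)\cap[Z])$ has positive degree by Lemma~\ref{lem:positive}, so $t^\beta\F_w\ne0$. This proves \eqref{eq:claim}.

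Now maximize $|\beta|$ over the vectors $\beta$ that are supported on $S$ and satisfy either side of \eqref{eq:claim}. The left side holds exactly when $\beta+\gamma\le\delta$ for some $\gamma\in\supp(\F_w)$. So the maximum is $\deg_S\G_w$, by \eqref{eq:reverse}.

For the right side, let $X$ be the image of $Z$ in $\prod_{i\in S}\PP^{n-i}$. A general linear section of $X$ of codimension greater than $\dim X$ is empty. Since $\sum_{i\in S}t_i$ is ample on this product, some monomial $t^\beta$ with $|\beta|=\dim X$ has positive degree on $X$. So the maximum is also $\dim X$, which is $\theta_w(S)$ by Lemma~\ref{lem:Z}.
\end{proof}

\begin{proof}[Proof of \cref{thm:support}]
Every monomial of $\G_w$ is divisible by a monomial of $\Sch_w$, so the minimum of $\alpha(S)$ on $\supp(\G_w)$ is attained on $\supp(\Sch_w)$. It equals $\ell(w)-\sigma_w([n]\setminus S)$ by Proposition~\ref{prop:FMS}. The maximum is $\theta_w(S)$ by Proposition~\ref{prop:degree}. Now apply \cref{thm:NW} and \eqref{eq:gpoly}.
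\end{proof}

\section{Deciding vanishing in polynomial time}\label{sec:algorithm}

Fix $w$ and $S$. Let $\A=\B_S\times\N_w$, a vector space of dimension $m\le n^2$ whose coordinates are the allowed matrix entries. The differential of the multiplication map at $p=(g,C)$ is
\[
J(p)\colon\A\to\CC^{S\times[n]},\qquad(\varphi,\Gamma)\mapsto\varphi C+g\Gamma.
\]
Each entry of the matrix $J(p)$ is either zero or a coordinate of $p$. By generic smoothness,
\[
\theta_w(S)=\max_{p\in\A}\rank J(p).
\]

We search for a point of maximal rank by changing one coordinate at a time. The difficulty is to know when to stop. Our key observation is that the set of pairs $(p,z)$ with $J(p)z=0$ is a union of smooth pieces, and that these pieces are distinguished by polynomially many ranks. On a smooth piece, information along coordinate lines controls a whole neighborhood.

Changing single entries under the guidance of a secondary potential is an idea of Geelen \cite{Geelen}, who treated matrices in which each variable occurs once. Stratifying a space of kernel vectors by rank data goes back to Schofield's work on general quiver representations \cite{Schofield}.

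\subsection{Smooth strata}
For $0\le b\le n$, let $F_b\subseteq\CC^S$ be the span of the $e_s$ with $s\in S$ and $s\le b$. A matrix lies in $\B_S$ exactly when its $i$th column lies in $F_i$ for every $i$.

\begin{definition}
Given $g,\varphi\in\B_S$, list their columns as
\[
(u_1,\dots,u_{2n})=(g_1,\varphi_1,\dots,g_n,\varphi_n),
\]
and let $i(h)=\lceil h/2\rceil$ be the column index of $u_h$. Put
\[
W(h,j)\coloneqq\operatorname{span}\{u_l: l\le h,\ w(i(l))>j\}.
\]
The \emph{profile} of $(g,\varphi)$ is the array
\[
\rho(h,j,b)\coloneqq\dim\bigl(W(h,j)+F_b\bigr),\qquad1\le h\le2n,\quad0\le j,b\le n.
\]
\end{definition}

\begin{lemma}\label{lem:smooth}
Let $\rho$ be the profile of some pair. Then
\[
\Omega_\rho\coloneqq\bigl\{((g,C),(\varphi,\Gamma))\in\A\times\A:\ \varphi C+g\Gamma=0,\ (g,\varphi)\text{ has profile }\rho\bigr\}
\]
is a smooth locally closed subvariety of $\A\times\A$.
\end{lemma}

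\begin{proof}
Let $\Sigma_h$ be the set of tuples $(u_1,\dots,u_h)$, with $u_l\in F_{i(l)}$, that realize the values $\rho(l,j,b)$ for all $l\le h$. We show by induction that $\Sigma_h$ is smooth and locally closed. The set $\Sigma_0$ is a point.

Over $\Sigma_{h-1}$, the spaces $W(h-1,j)+F_b$ have constant dimension, so they form subbundles of the trivial bundle $\CC^S$. If $j\ge w(i(h))$, then $\rho(h,j,b)$ imposes no condition on $u_h$. If $j<w(i(h))$, then it prescribes whether or not $u_h\in W(h-1,j)+F_b$. Let $K$ be the intersection of $F_{i(h)}$ with those spaces $W(h-1,j)+F_b$ that are required to contain $u_h$. The remaining conditions are open.

Any two flags have a common adapted basis. For the flags $W(h-1,\bullet)$ and $F_\bullet$, the number of basis vectors that first appear at a given pair of levels is determined by the dimensions of the sums $W(h-1,j)+F_b$. The space $K$ is spanned by the basis vectors whose pairs of levels lie in a fixed set. Hence $\dim K$ is constant on $\Sigma_{h-1}$. As $K$ is the kernel of a bundle map of constant rank, it is a vector bundle. The set $\Sigma_h$ is open in its total space, which completes the induction.

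The $a$th column of the equation $\varphi C+g\Gamma=0$ reads
\[
\sum_{i\in I_a}(C_{ia}\varphi_i+\Gamma_{ia}g_i)=0.
\]
The left side is linear in the $a$th columns of $C$ and $\Gamma$. Its image is $W(2a-2,w(a))$, whose dimension is constant on $\Sigma_{2n}$. Thus $\Omega_\rho$ is a vector bundle over $\Sigma_{2n}$.
\end{proof}

\subsection{Coordinate ascent}
Let $\Delta$ be an $r\times r$ minor of $J$, with the convention that the empty minor is $1$. Given $p=(g,C)$ with $\Delta(p)\ne0$ and $\zeta\in\CC^{m-r}$, let $z(p,\zeta)=(\varphi,\Gamma)$ be the unique vector such that
\begin{enumerate}
\item its coordinates outside the columns of $\Delta$ are $\zeta$, and
\item it is annihilated by the $r$ rows of $J(p)$ used in $\Delta$.
\end{enumerate}
If $\rank J(p)=r$, then $J(p)z(p,\zeta)=0$. By Cramer's rule, the entries of $\Delta(p)z(p,\zeta)$ are polynomials of degree at most $m+1$. Let $\Psi(p,\zeta)$ be the sum of the entries of the profile of $(g,\varphi)$, so that
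\[
0\le\Psi\le2n^2(n+1)^2.
\]

Put $R=\{0,1,\dots,17n^6\}$. A \emph{state} consists of a point $p\in R^m$, a minor $\Delta$ of size $r=\rank J(p)$ with $\Delta(p)\ne0$, and a vector $\zeta\in R^{m-r}$. A \emph{neighbor} of $(p,\zeta)$ is obtained by replacing one coordinate by an element of $R$. Start with $p=0$, the empty minor, and $\zeta=0$, and repeat the following.

\begin{itemize}
\item \textit{Step 1:} If a neighbor $(p',\zeta')$ has $\rank J(p')>r$, move to $p'$, choose a new minor $\Delta$, and reset $\zeta$ to $0$.
\item \textit{Step 2:} Otherwise, if a neighbor has $\Delta(p')\ne0$ and $\Psi(p',\zeta')>\Psi(p,\zeta)$, move to it and keep $\Delta$.
\item \textit{Step 3:} If neither move is available, stop and output $r$.
\end{itemize}

\begin{theorem}\label{thm:ascent}
This procedure runs in time polynomial in $n$ and outputs $\theta_w(S)$.
\end{theorem}

\begin{proof}
A move in Step 2 preserves the rank, because $\Delta(p')\ne0$ and Step 1 was unavailable. So every move increases $(r,\Psi)$ lexicographically, and there are $O(n^6)$ moves. Each state has $O(n^8)$ neighbors, and all their coordinates lie in $R$. Examining a neighbor takes polynomially many bit operations of exact linear algebra. This proves the time bound.

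Let $(p,\Delta,\zeta)$ be the final state. Put $\omega=(p,z(p,\zeta))$, and let $\rho$ be its profile. Clearly $r\le\theta_w(S)$, and we must prove the reverse inequality.

Let one coordinate of $(p,\zeta)$ take a variable value $\tau\in\CC$, and let $\tau_0$ be its present value. This gives a rational curve
\[
\omega(\tau)=\bigl(p(\tau),z(p(\tau),\zeta(\tau))\bigr),
\]
which is regular at $\tau_0$. We claim that $\omega(\tau)\in\Omega_\rho$ for all $\tau$ near $\tau_0$.

The minors of $J(p(\tau))$ of size $r+1$ have degree at most $m$ in $\tau$. They vanish on $R$ because Step 1 is unavailable, so they vanish identically. Thus $\omega(\tau)$ satisfies the kernel equation whenever $\Delta(p(\tau))\ne0$. This excludes at most $m$ values of $\tau$.

After the columns of $\varphi$ are scaled by $\Delta$, each entry of the profile is the rank of a matrix with at most $n$ rows, whose entries have degree at most $m+1$ in $\tau$. This rank never exceeds its generic value, and it falls short for at most $n(m+1)$ values of $\tau$. The total number of exceptional values is at most
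\[
m+2n(n+1)^2\cdot n(m+1)\le17n^6<|R|.
\]
So at some $\tau_1\in R$, the minor $\Delta$ is nonzero and every entry of the profile takes its generic value. Since Step 2 is unavailable, the value of $\Psi$ at $\tau_1$ is at most its value at $\tau_0$. Hence every entry already takes its generic value at $\tau_0$. The claim follows.

By the claim, the velocities of all these curves are tangent to $\Omega_\rho$ at $\omega$. Consider the first projection $\Omega_\rho\to\A$. The $m$ velocities obtained by varying $p$ map to a basis of $\A$. The $m-r$ velocities obtained by varying $\zeta$ are independent and map to zero.

Since $\Omega_\rho$ is smooth by Lemma~\ref{lem:smooth}, the projection is a submersion near $\omega$, with fibers of dimension at least $m-r$. Its fiber over $p'$ lies in $\ker J(p')$. Therefore $\rank J(p')\le r$ on a Euclidean neighborhood of $p$, and hence on all of $\A$. This gives $\theta_w(S)\le r$.
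\end{proof}

\begin{proof}[Proof of \cref{thm:P}]
We can evaluate $\theta_w$ by \cref{thm:ascent}, and $\sigma_w$ by bipartite matching. By \cref{thm:support}, the monomial $x^\alpha$ occurs in $\G_w$ if and only if both of the functions
\[
S\mapsto\theta_w(S)-\alpha(S),\qquad S\mapsto\alpha(S)-\ell(w)+\sigma_w([n]\setminus S)
\]
are nonnegative. These functions are submodular. Their minima can therefore be found in deterministic polynomial time from evaluations \cite{GLS,Schrijver}. Linear functions are maximized by the greedy algorithm, which uses $O(n)$ evaluations and is spelled out in Corollary~\ref{cor:vertices}.
\end{proof}

\section{Vertices of Newton polytopes}\label{sec:vertices}

\subsection{The vertices}
The greedy algorithm for generalized polymatroids \cite{FT}, applied to \cref{thm:support}, takes the following form.

\begin{corollary}\label{cor:vertices}
Choose an ordering $i_1,\dots,i_n$ of $[n]$ and an integer $0\le j\le n$. Put $S_h=\{i_1,\dots,i_h\}$ and
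\[
\alpha_{i_h}=\begin{cases}\theta_w(S_h)-\theta_w(S_{h-1})&\text{if }h\le j,\\ \sigma_w(S_h)-\sigma_w(S_{h-1})&\text{if }h>j.\end{cases}
\]
The points $\alpha$ obtained in this way are the vertices of $\Newton(\G_w)$. This point maximizes $\sum_ia_i\alpha_i$ whenever $a_{i_1}\ge\dots\ge a_{i_j}\ge0\ge a_{i_{j+1}}\ge\dots\ge a_{i_n}$.
\end{corollary}

\begin{example}
Let $w=1423$, so that $\Inv(w)=\{(2,3),(2,4)\}$. The products $gC$ are the matrices of rank at most one supported in rows $S\cap\{1,2\}$ and columns $3,4$. Hence $\theta_w(\{1\})=\theta_w(\{2\})=2$ and $\theta_w(\{1,2\})=3$, while $\sigma_w$ equals $2$ on all three sets. In the first two coordinates, the vertices are $(2,0)$, $(0,2)$, $(2,1)$, and $(1,2)$. Indeed,
\[
\G_{1423}=x_1^2+x_1x_2+x_2^2-x_1^2x_2-x_1x_2^2.
\]
\end{example}

\subsection{The coefficients at the vertices}
We use three standard facts; see \cite{LS,FK,Buch}. Write $u\times v$ for the direct sum of two permutations, and $1^q$ for the identity in $S_q$.

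\begin{enumerate}
\item The composite of the operators $\pi_i$ along a reduced word for the longest element of $S_k$ is
\[
\Pi_kf=\frac{1}{\prod_{i<j\le k}(x_i-x_j)}\sum_{v\in S_k}\operatorname{sgn}(v)\,v\Bigl(f\prod_{j=1}^k(1-x_j)^{j-1}\Bigr).
\]
We have $\Pi_k\G_{w'}=\G_w$, where $w$ is obtained by sorting the first $k$ entries of $w'$ into increasing order.
\item The polynomial $G_v\coloneqq\G_{1^q\times v}(x_1,\dots,x_q,0,\dots,0)$ is symmetric, and $G_{u\times v}=G_uG_v$.
\item If $v$ is Grassmannian of shape $\kappa$, and $\kappa$ has at most $q$ parts, then
\[
G_v=\frac{\det\bigl(x_i^{\kappa_j+q-j}(1-x_i)^{j-1}\bigr)_{i,j=1}^q}{\prod_{i<j\le q}(x_i-x_j)}.
\]
\end{enumerate}

We prove \cref{thm:LR} for any number of factors. Let $\lambda^1,\dots,\lambda^r$ be partitions with at most $q$ parts and total size $qd$. Let $c$ be the coefficient of the Schur polynomial $s_{(d^q)}$ in $s_{\lambda^1}\cdots s_{\lambda^r}$. Choose a Grassmannian permutation $v_e$ of shape $\lambda^e+(q-1,\dots,1,0)$ for each $e$, and put
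\[
u=1^q\times v_1\times\dots\times v_r\in S_L.
\]
Define
\[
M=L-q,\qquad D=d+r(q-1),\qquad p=M-D,\qquad k=p+q.
\]

\begin{theorem}\label{thm:vertex}
We have $p\ge0$, and the permutation
\[
w=(1,\dots,q,\ L+1,\dots,L+p,\ u(q+1),\dots,u(L))
\]
satisfies
\[
\G_w(x_1,\dots,x_k,0,\dots,0)=\pm\,c\,(x_1\cdots x_k)^M+(\text{terms of lower degree}).
\]
\end{theorem}

\begin{proof}
By (iii), the top-degree component of $G_{v_e}$ is $\pm(x_1\cdots x_q)^{q-1}s_{\lambda^e}$. Let $f=\G_u(x_1,\dots,x_q,0,\dots,0)$. By (ii), the top-degree component of $f$ is
\[
\pm(x_1\cdots x_q)^{r(q-1)}s_{\lambda^1}\cdots s_{\lambda^r}=\pm\sum_{|\kappa|=qD}a_\kappa s_\kappa(x_1,\dots,x_q),
\]
where $\kappa$ has at most $q$ parts, $a_\kappa\ge0$, and $a_{(D^q)}=c$. The degree of $\G_u$ in $x_q$ is at most $L-q=M$. Hence $D\le\kappa_1\le M$ whenever $a_\kappa\ne0$. In particular, $p\ge0$.

Let $w'=(L+1,\dots,L+p,u(1),\dots,u(L))$. This permutation is reached from $w_0$ without using $\pi_p$, and the defining recursion gives
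\[
\G_{w'}=(x_1\cdots x_p)^L\,\G_u(x_{p+1},x_{p+2},\dots).
\]
Sorting the first $k$ entries of $w'$ produces $w$. So, by (i),
\[
\G_w(x_1,\dots,x_k,0,\dots,0)=\Pi_k\bigl((x_1\cdots x_p)^Lf(x_{p+1},\dots,x_k)\bigr).
\]
This polynomial has degree at most $pL+qD=kM$.

To find the component of degree $kM$, replace $f$ by its top-degree component, and each $1-x_j$ by $-x_j$. Up to sign, the term $a_\kappa s_\kappa$ then contributes $a_\kappa$ times the quotient of an alternant by the Vandermonde determinant. The exponents of this alternant are
\[
M+q,\ M+q+1,\ \dots,\ M+k-1,\qquad\text{and}\qquad p+\kappa_j+q-j\quad(1\le j\le q).
\]
If $a_\kappa\neq0$ and $\kappa\ne(D^q)$, then $D<\kappa_1\le M$. The exponent $p+\kappa_1+q-1$ then repeats one from the first list, so the alternant vanishes. If $\kappa=(D^q)$, the exponents are $M,\dots,M+k-1$ in some order, and the quotient is $\pm(x_1\cdots x_k)^M$.
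\end{proof}

\begin{proof}[Proof of \cref{thm:LR}]
Choose a rectangle $(d^q)$ that contains $\lambda$, $\mu$, and $\nu$, with $1\le d,q\le|\nu|+1$. Let $\nu^\vee$ be the complement of $\nu$ in this rectangle. Then $c_{\lambda\mu}^\nu$ is the coefficient of $s_{(d^q)}$ in $s_\lambda s_\mu s_{\nu^\vee}$, and \cref{thm:vertex} applies. Each $v_e$ can be taken in $S_{d+2q}$, so $w$ permutes $O(d+q)$ letters.

If $c_{\lambda\mu}^\nu\ne0$, then $(M^k,0,\dots,0)$ is the unique point of maximal total degree on the face of $\Newton(\G_w)$ where $\alpha_i=0$ for all $i>k$. It is therefore a vertex.
\end{proof}

Combining \cref{thm:vertex} with Proposition~\ref{prop:pipes} gives a Littlewood--Richardson rule.

\begin{corollary}
The coefficient $c$ is the number of pipe dreams for $w$ in which $P_1,\dots,P_k$ have length $M$ and all other words are empty.
\end{corollary}

\begin{example}
Two lines meet four general lines in $\PP^3$. To see this number, take $q=d=2$, $r=4$, $\lambda^e=(1)$, and $v_e=312$. Then $k=8$, $M=12$, and
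\[
w=(1,2,15,16,17,18,19,20,5,3,4,8,6,7,11,9,10,14,12,13).
\]
The monomial $(x_1\cdots x_8)^{12}$ corresponds to a vertex of $\Newton(\G_w)$, and its coefficient has absolute value $2$.
\end{example}

\section{Future Directions}

Our description of $\theta_w$ is geometric and our algorithm uses linear algebra. We have not found a purely combinatorial rule that evaluates $\theta_w$ efficiently. \Cref{thm:LR} suggests that such a rule should resemble the theory of hives.

\begin{question}
Is $\theta_w(S)$ the optimal value of a natural linear program of polynomial size?
\end{question}

Pak and Robichaux \cite{PR} decide the vanishing of Schubert structure constants in all classical types by a randomized rank computation. The proof of \cref{thm:ascent} needs little beyond a smooth stratification as in Lemma~\ref{lem:smooth}, but we have not constructed one for their matrices.

\begin{question}
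Can coordinate ascent decide the vanishing of Schubert structure constants in every classical type?
\end{question}

\end{document}
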